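\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gm}{\Gamma_{\mathrm m}}
\newcommand{\Xs}{X_{\mathrm s}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}
\title{Low Energy Paths on the Hypercube: an Application\\
to the Barriers of the $p$--Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The barrier between two deep states of a mean field spin glass is an
optimum over paths of arbitrary length and shape. We prove that any long
path on which a function on the hypercube stays large is detected, with the
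sharp constant, by a test of bounded complexity supported on a subcube.
We apply this result to the Ising $p$--spin glass with $N$ spins. For large
$p$, the communication height between distant deep states is
$-(1+o_p(1))N\sqrt{2\ln p/p}$, and below this level every connected
component is small. We deduce the first two terms, as $p\to\infty$, of the
relaxation height and of the exponential rate of the relaxation time at
every inverse temperature $\beta>\sqrt{2\ln2}$.
\end{abstract}

\section{Introduction}
\label{s:intro}

At low temperature a reversible stochastic dynamics spends most of its time
near local minima of the energy. The time it needs to travel between two of
them is governed by their \emph{communication height}, the lowest energy
level below which they are connected. The largest barrier separating a
state from the ground states is the \emph{relaxation height}, and it fixes
the longest time scale of the system \cite{MNOS,CN}.

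In a mean field spin glass there are exponentially many deep minima. The
trap picture of glassy dynamics \cite{Bou} assumes that they all communicate
at one common level, which is usually identified with the threshold energy
of the dynamical transition. Whether this is correct is an old question.
It is not evident, since in the spherical model saddles are found well below
the threshold \cite{RBC}, and a chain of such saddles might lead from one deep
minimum to another.

We study this question for the Ising $p$--spin glass \cite{D}. Its formal
limit $p=\infty$ is the Random Energy Model, for which the Metropolis
relaxation time is $\exp\{\beta N\sqrt{2\ln2}+o(N)\}$ \cite{FIKP}. For finite
$p$, exponential lower bounds on the relaxation time were proven by Ben Arous
and Jagannath \cite{BJ} and, in a much larger range of temperatures, by
Kouraich and Warzel \cite{KW}. The bottleneck used in \cite{KW} is a sphere
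around a deep state. It captures the depth of the well, but a union bound on
one sphere locates the top of the barrier only up to an error of order
$N\ln p/\sqrt p$. The predicted threshold energy is of smaller order: it is
about $-NE_p$, with $E_p=\sqrt{2\ln p/p}$ \cite{FLPR}.

The geometry of the landscape has also been studied directly. Gamarnik,
Jagannath and K{\i}z{\i}lda\u{g} \cite{GJK} proved that for large $p$ the
sublevel sets split into small clusters at energies per spin below
$-\sqrt{\ln2}$. El Alaoui \cite{EA} proved shattering of the Gibbs measure
on the scale $E_p$, by showing that \emph{typical} states are surrounded by a
gap. A statement about typical states does not bound a communication height,
because an optimal path is free to use exponentially rare ones.

The difficulty is that nothing is known in advance about the shape of the
path. It may be exponentially long and flip the same spins many times. One
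can select points along it and apply a first moment bound, as in \cite{W,BH}.
For energies with strong dependencies this method has so far lost a constant
factor, which is $4.911$ in the case of random $k$--SAT \cite{BH}. The
branching argument of \cite{HS} is sharp, but it needs a tree of solutions,
and a path does not provide one.

Here we show that for large $p$ the trap picture holds with the predicted
constant. Distant deep states communicate at height $-(1+o_p(1))NE_p$, and
the relaxation height is
\[
N\Big(\sqrt{2\ln2}-(1+o_p(1))\sqrt{2\ln p/p}\,\Big).
\]
The same expression, multiplied by $\beta$, gives the logarithm of the
relaxation time for each fixed $\beta>\sqrt{2\ln 2}$. The main step is a
deterministic theorem which replaces an arbitrary path by a single subcube.

Section~\ref{s:gen} contains the deterministic results and
Section~\ref{s:pspin} their consequences for the $p$--spin glass. The
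corresponding proofs are given in Sections~\ref{s:pgen} and \ref{s:ppspin}.

\section{Paths and faces of the hypercube}
\label{s:gen}

No randomness is involved in this section.

\subsection{Definitions}

Let $X=\{-1,+1\}^N$ and fix a unit of length $\eps>0$. A set
$S\subset\{1,\dots,N\}$ has \emph{length} $|S|:=\eps\,\#S$. We write $x^S$
for the state obtained from $x$ by flipping the spins in $S$, and we put
$d(x,x^S):=|S|$. A \emph{path} is a finite sequence of states in which
consecutive states differ in one spin.

A \emph{face} is a set of the form $F=[x;S]:=\{x^U:U\subset S\}$. We call $S$
its set of free coordinates and put $|F|:=|S|$. States are faces of length
zero. The smallest face containing $F$ and $G$ is denoted by $F\vee G$. Two
faces are \emph{parallel} if they have the same free coordinates. We write
$[a]_+=\max\{a,0\}$.

\begin{definition}
\label{d:adm}
Let $x\in X$ and $L,\delta,\gamma>0$. A real function $h$ on the faces is
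\emph{$(x,L,\delta,\gamma)$--admissible} if the following holds for all faces
$F,G$ with $|F\vee G\vee\{x\}|\le L+1$. If $F\cap G\ne\emptyset$, then
\begin{equation}
\label{S}
h(F)+h(G)\le h(F\vee G)+h(F\cap G)+\gamma .
\end{equation}
If $F$ and $G$ are parallel and $d(F,G)\le\delta$, then
\begin{equation}
\label{B}
h(F)+h(G)\le h(F\vee G)+[h(F\vee G)]_++\gamma .
\end{equation}
\end{definition}

We shall use the positive definite kernel $K(x,y):=e^{-2d(x,y)}$. For signed
measures $\psi,\psi'$ on $X$ and $w:X\to\RR$ we set
$\langle w,\psi\rangle:=\sum_xw(x)\psi(x)$, $\|\psi\|_1:=\sum_x|\psi(x)|$,
$K\psi:=\sum_yK(\cdot,y)\psi(y)$ and
$K(\psi,\psi'):=\langle K\psi,\psi'\rangle$. The \emph{gain} of $\psi$ against
$w$ is
\[
\cG(w,\psi):=2\langle w,\psi\rangle-K(\psi,\psi).
\]
It satisfies
\begin{equation}
\label{add}
\cG(w,\psi+\psi')=\cG(w,\psi)+\cG(w-K\psi,\psi').
\end{equation}

\subsection{Results}

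The first theorem passes from a long path to a long face. It puts no
restriction on the number of steps of the path.

\begin{theorem}
\label{t:face}
Let $\eps\le\delta\le1\le L$ and let $h$ be
$(x,L,\delta,\gamma)$--admissible. Assume that some path starts at $x$, reaches
distance at least $L$ from $x$, and satisfies $h\ge40L\gamma/\delta$ at each of
its states. Then there is a face $F\ni x$ with $L\le|F|\le L+1$ and $h(F)\ge0$.
\end{theorem}

The second theorem is the form suited to union bounds.

\begin{theorem}
\label{t:test}
Let $1\le v<u$ and $L\ge2$. There are $A,\eps_0>0$, depending only on $u,v,L$,
with the following property. For any $N$ and $\eps\le\eps_0$ one can attach to
each face $F$ a set $\Psi(F)$ of at most $(3\,\#F)^{\lceil A^2\rceil}$ signed
measures supported on $F$, in such a way that
\begin{enumerate}
\item $\|\psi\|_1\le A$ and $|K\psi(y)|\le v\sqrt L\,e^{-2d(y,F)}$ for all
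$\psi\in\Psi(F)$ and $y\in X$;
\item if $w:X\to\RR$ satisfies $w\ge u$ along a path which starts at $x$ and
reaches distance at least $L$ from $x$, then there are a face $F\ni x$ with
$|F|\le L+1$ and $\psi\in\Psi(F)$ such that $\cG(w,\psi)\ge v^2L-1$.
\end{enumerate}
\end{theorem}

Since $v$ can be taken close to $u$, the gain per unit length is almost $u^2$.
This is the value one obtains for a path that flips each spin once, by
spreading mass along it with density $u$. Theorem~\ref{t:test} says that no
other shape of path is harder to detect.

\section{Energy barriers of the $p$--spin glass}
\label{s:pspin}

\subsection{The model}

The Hamiltonian of the Ising $p$--spin glass is
\[
H(x):=-N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^Ng_{i_1\dots i_p}\,x_{i_1}\cdots x_{i_p},
\qquad x\in X,
\]
with independent standard Gaussian couplings. Thus $\EE H(x)H(y)=Nq(x,y)^p$,
where $q(x,y)=N^{-1}\sum_ix_iy_i$. We set
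\[
E_*:=\sqrt{2\ln2}\qquad\textrm{and}\qquad E_p:=\sqrt{2\ln p/p}.
\]

The \emph{height} of a path is the maximum of $H$ along it. The communication
height $\Phi(x,y)$ is the least height of a path from $x$ to $y$, and
$\Phi(x,Y):=\min_{y\in Y}\Phi(x,y)$. Let $\Xs$ be the set of minimizers of $H$.
For $x\notin\Xs$ the \emph{stability level} is
$\Phi(x,\{y:H(y)<H(x)\})-H(x)$, and $\Gm$ denotes the largest stability level
\cite{MNOS}. Cirillo and Nardi \cite[Section~2]{CN} proved that in any finite
reversible landscape
\begin{equation}
\label{relax}
\Gm=\max_{x\notin\Xs}\,[\Phi(x,\Xs)-H(x)],
\end{equation}
and they call this number the relaxation height.

We say that a statement holds \emph{for large $p$ with high probability} if
there is $p_0$, depending only on the fixed parameters, such that for each
$p\ge p_0$ its probability tends to one as $N\to\infty$. The symbol $o_p(1)$
refers to $p\to\infty$.

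\subsection{Communication height}

The first lemma describes the bottom of the landscape. It follows from the
classical second moment computation \cite{T,GJK}, which we include in order to
have the stated accuracy.

\begin{lemma}
\label{t:deep}
For large $p$ with high probability, $\max|H|\le E_*N$ and there are nine
states $\sigma_1,\dots,\sigma_9$ with $H(\sigma_i)\le-(E_*-1/p)N$ and
$|q(\sigma_i,\sigma_j)|\le1/40$ for $i\neq j$.
\end{lemma}

Our main result excludes long paths below the level $-E_pN$.

\begin{theorem}
\label{t:nopath}
Let $u>1$. There are $C$ and $p_0$, depending only on $u$, such that for all
$p\ge p_0$ and $E\in[0,E_*]$ the following holds with probability tending to
one. Any two states with $H(x)\le-EN$ and $\Phi(x,y)\le-uE_pN$ differ in at most
\[
CN\Big(\frac{E_*^2-E^2}{\ln p}+\frac{\ln p}{p}\Big)
\]
spins. In particular, every connected component of $\{H\le-uE_pN\}$ has Hamming
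diameter $O(N/\ln p)$.
\end{theorem}

Slightly above that level all deep states are connected.

\begin{theorem}
\label{t:path}
Let $0<u<1$. There are $\Delta,C>0$ such that, for large $p$ with high
probability,
\begin{enumerate}
\item any two states with $H(x),H(y)\le-(1-\Delta)E_*N$ are joined by a path of
height at most $-uE_pN$;
\item any two states $x,y$ are joined by a path of height at most
$\max\{0,H(x),H(y)\}+CE_pN$.
\end{enumerate}
In both cases the path has at most $4N$ steps.
\end{theorem}

Taking $u=1+\eta$ and $u=1-\eta$ in the two theorems we get the following.

\begin{corollary}
\label{t:comm}
For $\eta\in(0,1)$ there are $\Delta,C>0$ such that, for large $p$ with high
probability,
\[
|\Phi(x,y)+E_pN|\le\eta E_pN
\]
for all states with $H(x),H(y)\le-(1-\Delta)E_*N$ which differ in more than
$CN/\ln p$ spins.
\end{corollary}

\subsection{Relaxation height and relaxation time}

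\begin{theorem}
\label{t:height}
Let $\eta\in(0,1)$. For large $p$ with high probability,
\[
E_*-(1+\eta)E_p\le\Gm/N\le E_*-(1-\eta)E_p .
\]
\end{theorem}

The Metropolis chain at inverse temperature $\beta$ jumps from $x$ to a
neighbor $y$ with probability $N^{-1}e^{-\beta[H(y)-H(x)]_+}$. Let $\trel$ be
the inverse of its spectral gap.

\begin{theorem}
\label{t:gap}
Let $\beta>0$ and $\eta\in(0,1)$. For large $p$ with high probability,
\[
N^{-1}\ln\trel\ge\beta\,[E_*-(1+\eta)E_p].
\]
If $\beta>E_*$, then also $N^{-1}\ln\trel\le\beta\,[E_*-(1-\eta)E_p]$.
\end{theorem}

\subsection{Remarks on the scope of the results}

Theorem~\ref{t:gap} also holds for the heat bath dynamics, whose jump
probabilities differ from those above by a factor of at most two. The value
$E_*$ is the limit as $p\to\infty$ of the critical inverse temperature
\cite{T}, so the two-sided estimate covers the limiting spin glass phase.

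All the results are asymptotic in $p$. We do not identify the communication
height at a fixed $p$, we do not treat the spherical model, and for
$\beta\le E_*$ we prove only the lower bound on $\trel$.

\section{Proof of the general results}
\label{s:pgen}

Step~3 of the next proof is an uncrossing argument of the kind used by
Bienstock and Seymour \cite{BS} for graph searching.

\medskip\noindent
Proof of Theorem~\ref{t:face}.
Put $a(S):=h([x;S])$ and $\eta:=40L\gamma/\delta$. A \emph{ladder} is a sequence
$\emptyset=T_0\subset T_1\subset\dots\subset T_m$ with
$|T_k\setminus T_{k-1}|\le\delta$ and $a(T_k)\ge0$ for all $k$. We call $T_m$
its top. If some top has length at least $L$, the first $T_k$ with $|T_k|\ge L$
gives the required face.

Assume, then, that all tops have length less than $L$. We show by induction
along the path that, for each of its states $x^S$, the set $S$ is contained in
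the top of a ladder. This is a contradiction, since the path reaches distance
$L$.

For the first state we use the ladder $T_0=\emptyset$. Let now $x^S$ be a state
of the path with $S\subset T_m$. There is nothing to prove unless the next
state is $x^{S\cup\{j\}}$ with $j\notin T_m$. After deleting superfluous sets
we have $|T_{k+1}\setminus T_{k-1}|>\delta$ for $0<k<m$, and hence
\begin{equation}
\label{rungs}
m+1\le2L/\delta+2\le4L/\delta .
\end{equation}
All the faces below lie in $[x;T_m\cup\{j\}]$, so (\ref{S}) and (\ref{B}) apply
to them.

\smallskip\noindent
Step 1: two inequalities. Set $W:=T_m\setminus S$, $S_k:=T_k\cap S$ for
$k\le m$, $S_{m+1}:=S\cup\{j\}$, and $z_k:=x^{S_k}$. For $k\le l$ define
\[
\hat h(k,l):=\max_{U\subset W}h\big([z_k;(S_l\setminus S_k)\cup U]\big),
\]
and write $c_k:=\hat h(k,k)$, $e_k:=\hat h(k,k+1)$ and $b_k:=\hat h(k,m+1)$.
The choices $U=T_k\setminus S$ and $U=\emptyset$ show that
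\begin{equation}
\label{data}
\hat h(0,k)\ge0\ \textrm{ for }k\le m,\qquad b_{m+1}=c_{m+1}\ge\eta .
\end{equation}
Let $k\le l\le r$. Faces realizing $\hat h(k,l)$ and $\hat h(l,r)$, with sets
$U$ and $U'$, intersect in $[z_l;U\cap U']$. So (\ref{S}) gives
\begin{equation}
\label{Shat}
\hat h(k,l)+\hat h(l,r)\le\hat h(k,r)+c_l+\gamma .
\end{equation}

Next let $F=[z_k;U]$ and $G=[z_{k+1};U']$ realize $c_k$ and $c_{k+1}$. The faces
$F_0=[z_k;U\cap U']$ and $G_0=[z_{k+1};U\cap U']$ are parallel and at distance
at most $\delta$. With $Z=F_0\vee G_0$ we have $F\cap Z=F_0$ and
$G\cap(F\vee Z)=G_0$. By (\ref{S}),
\begin{align*}
h(F)+h(Z)&\le h(F\vee Z)+h(F_0)+\gamma,\\
h(G)+h(F\vee Z)&\le h(F\vee G)+h(G_0)+\gamma .
\end{align*}
Add these inequalities and apply (\ref{B}) to $F_0,G_0$. Since $h(F\vee G)$ and
$h(Z)$ are both at most $e_k$, we obtain
\begin{equation}
\label{Bhat}
c_k+c_{k+1}\le e_k+[e_k]_++3\gamma .
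\end{equation}

\smallskip\noindent
Step 2: we claim that
\begin{equation}
\label{b0}
b_0\ge\eta/2-(4m+5)\gamma .
\end{equation}
Let $\varphi(c):=\min\{c,c/2\}$ and suppose that $c_{k+1}\ge0$. Considering the
two signs of $e_k$ in (\ref{Bhat}), we find
$e_k\ge c_{k+1}/2+\varphi(c_k)-3\gamma$. By (\ref{Shat}) we have
$b_k\ge e_k+b_{k+1}-c_{k+1}-\gamma$. Therefore
\begin{equation}
\label{walk}
b_k-\varphi(c_k)\ge b_{k+1}-\varphi(c_{k+1})-4\gamma
\qquad\textrm{whenever }c_{k+1}\ge0 .
\end{equation}
We iterate (\ref{walk}) downwards, starting from
$b_{m+1}-\varphi(c_{m+1})\ge\eta/2$. If no $c_k$ is negative, this gives
(\ref{b0}). Otherwise let $k\le m$ be the largest index with $c_k<0$. Then
$b_k-c_k\ge\eta/2-4(m+1)\gamma$. By (\ref{Shat}),
$b_0\ge\hat h(0,k)+b_k-c_k-\gamma$, and (\ref{b0}) follows from (\ref{data}).

\smallskip\noindent
Step 3: a new ladder. Among the sets $T$ with
$S\cup\{j\}\subset T\subset T_m\cup\{j\}$, let $T^*$ maximize
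\[
a(T)-\gamma\,\#\{k\le m:\,T_k\not\subset T\}.
\]
By (\ref{b0}) and (\ref{rungs}),
$a(T^*)\ge b_0-m\gamma\ge\eta/2-5(m+1)\gamma\ge0$. If $T_k\not\subset T^*$,
comparison with $T^*\cup T_k$ gives $a(T^*\cup T_k)\le a(T^*)-\gamma$, and then
(\ref{S}) gives $a(T_k\cap T^*)\ge a(T_k)\ge0$. The last conclusion is trivial
if $T_k\subset T^*$. Since $T_m\cap T^*=T^*\setminus\{j\}$, the sequence
$T_0\cap T^*,\dots,T_m\cap T^*,T^*$ is a ladder. Its top contains
$S\cup\{j\}$, which completes the induction.
\qed

To construct admissible functions, equip $\RR^X$ with the norm
$\|\phi\|^2=\phi^{\mathsf T}K^{-1}\phi$. The scalar product of $\phi$ with
$k_y:=K(y,\cdot)$ is $\phi(y)$, and $\|K\psi\|^2=K(\psi,\psi)$. Let $\Pi_F$ be
the orthogonal projection on the span of $\{k_y:y\in F\}$, and let $y_F$ be the
point of $F$ nearest to $y$. Since $K(y,z)=K(y,y_F)K(y_F,z)$ for $z\in F$,
\begin{equation}
\label{proj}
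\Pi_Fk_y=e^{-2d(y,F)}k_{y_F}
\qquad\textrm{and}\qquad
(\Pi_F\phi)(y)=e^{-2d(y,F)}\phi(y_F).
\end{equation}
Given $w:X\to\RR$ and $\theta>0$, we define
\[
n_\theta(F):=\min\{\|\phi\|^2:\ |\phi-w|\le\theta\textrm{ on }F\}.
\]
This quantity increases with $F$ and decreases with $\theta$, and the minimizer
lies in the range of $\Pi_F$. For a state,
$n_\theta(y)=[\,|w(y)|-\theta\,]_+^2$.

\begin{lemma}
\label{t:norm}
For all faces $F,G$ we have that
\begin{enumerate}
\item if $F\cap G\neq\emptyset$, then
$n_{3\theta}(F)+n_\theta(G)\le n_\theta(F\vee G)+n_\theta(F\cap G)$;
\item if $F$ and $G$ are parallel and at distance $t$, then
$n_\theta(F)+n_\theta(G)\le(1+e^{-2t})\,n_\theta(F\vee G)$.
\end{enumerate}
\end{lemma}

\noindent
Proof of Lemma~\ref{t:norm}.
Let $\phi$ be the minimizer for $F\vee G$. By (\ref{proj}),
$n_\theta(F)\le\|\Pi_F\phi\|^2$ and $n_\theta(G)\le\|\Pi_G\phi\|^2$.

Item 1: let $I=F\cap G$ and let $\chi$ be the minimizer for $I$. By
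(\ref{proj}), $\Pi_F\Pi_G=\Pi_G\Pi_F=\Pi_I$, so $\Pi_F+\Pi_G-\Pi_I$ is an
orthogonal projection. Put $\tilde\phi=(\Pi_F-\Pi_I)\phi+\chi$. On $F$ we have
$\tilde\phi-\phi=\Pi_I(\chi-\phi)$, which is at most $2\theta$ in absolute value
by (\ref{proj}). Hence
\[
n_{3\theta}(F)+n_\theta(G)
\le\|\Pi_F\phi\|^2-\|\Pi_I\phi\|^2+\|\chi\|^2+\|\Pi_G\phi\|^2
\le\|\phi\|^2+\|\chi\|^2 .
\]

Item 2: by (\ref{proj}), $\Pi_F\Pi_G\Pi_F=e^{-4t}\Pi_F$. The operator norm of
$\Pi_F+\Pi_G$ is therefore at most $1+\|\Pi_F\Pi_G\|=1+e^{-2t}$.
\qed

\noindent
Proof of Theorem~\ref{t:test}.
Put $\theta_0:=(u-v)/2$ and $\eta:=(u-\theta_0)^2-v^2>0$. Choose
$\delta\in(0,1]$ with $40Lv^2\delta^2\le\eta$, and set
\[
\eps_0:=\delta,\quad\gamma:=v^2\delta^3,\quad J:=\lceil v^2L/\gamma\rceil,\quad
\theta_i:=3^{-i}\theta_0,\quad\theta:=\theta_J,\quad A:=v^2L/\theta .
\]
Let $m=\lceil A^2\rceil$. Consider the measures
\begin{equation}
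\label{sparse}
\psi'=\frac Am\sum_{i=1}^ms_i\delta_{y_i},\qquad s_i\in\{-1,0,1\},\quad y_i\in F .
\end{equation}
Whenever $K(\psi',\psi')>v^2L-1$, multiply $\psi'$ by the factor in $(0,1)$
which turns this inequality into an equality. The resulting measures form
$\Psi(F)$. Item~1 follows from (\ref{proj}), because $K\psi$ lies in the range
of $\Pi_F$ and $|K\psi|\le\|K\psi\|\le v\sqrt L$.

We turn to item~2, and first show that $n_\theta(F)>v^2L$ for some face
$F\ni x$ with $|F|\le L+1$. Suppose not, and define
\[
n(F):=\frac1J\sum_{i=1}^Jn_{\theta_i}(F),\qquad h(F):=n(F)-v^2(1+|F|).
\]
Average item~1 of Lemma~\ref{t:norm} over $\theta_1,\dots,\theta_J$. Since
$3\theta_i=\theta_{i-1}$, the discrepancy telescopes and is at most
$n_\theta(F)/J\le\gamma$. For intersecting faces
$|F|+|G|=|F\vee G|+|F\cap G|$, so $h$ satisfies (\ref{S}).

Let $F,G$ be parallel at distance $t\le\delta$ and put $\rho=e^{-2t}$. By item~2
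of the lemma,
\begin{align*}
h(F)+h(G)&\le(1+\rho)h(F\vee G)+v^2\big[(1+\rho)t-(1-\rho)(1+|F|)\big]\\
&\le(1+\rho)h(F\vee G)+2v^2(t-\tanh t).
\end{align*}
As $t-\tanh t\le t^3/3$, this implies (\ref{B}). On the path we have
$h\ge\eta\ge40L\gamma/\delta$. Theorem~\ref{t:face} then gives a face $F\ni x$
with $|F|\le L+1$ and $n_\theta(F)\ge n(F)\ge v^2(1+L)$, a contradiction.

Fix a face $F$ as claimed. The compact convex sets
$\{\phi|_F:\|\phi\|^2\le v^2L\}$ and $\{g\in\RR^F:|g-w|\le\theta\}$ are
disjoint. Separating them, we find a signed measure $\psi$ on $F$ with
\[
\langle w,\psi\rangle>\theta\|\psi\|_1+\sqrt{v^2L\,K(\psi,\psi)} .
\]
Rescale $\psi$ so that $\max\{\theta\|\psi\|_1,K(\psi,\psi)\}=v^2L$. Then
$\|\psi\|_1\le A$ and $\langle w,\psi\rangle\ge v^2L$, so that
$\cG(w,\psi)\ge v^2L$.

We conclude by Maurey's sampling argument \cite{P}. Choose the terms of
(\ref{sparse}) independently, with
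$s_i\delta_{y_i}=\mathrm{sign}(\psi(y))\delta_y$ with probability $|\psi(y)|/A$
and $s_i=0$ with the remaining probability. Then $\psi'$ has mean $\psi$, and
the mean of $K(\psi',\psi')$ is at most $K(\psi,\psi)+A^2/m$. So some
realization has $\cG(w,\psi')\ge g:=v^2L-1$. For it,
$\langle w,\psi'\rangle\ge(g+K(\psi',\psi'))/2\ge\sqrt{gK(\psi',\psi')}$. Hence
the gain is still at least $g$ if $\psi'$ is rescaled to have
$K(\psi',\psi')=g$.
\qed

\section{Proof of the results on the $p$--spin glass}
\label{s:ppspin}

Throughout this section constants are chosen first, then $p$ is taken large,
and then $N$.

\subsection{Some Gaussian estimates}

We use the notation of Section~\ref{s:gen} with $\eps=p/N$, and we set
\[
f:=-\frac{H}{NE_p},\qquad M:=\frac{N\ln p}{p},\qquad
\lambda_*:=\frac{E_*}{E_p}=\sqrt{\frac{p\ln2}{\ln p}} .
\]
Then $2^N=e^{M\lambda_*^2}$, and $f$ has covariance $\kappa/(2M)$, where
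$\kappa(x,y)=(1-2d(x,y)/p)^p$. We extend $\kappa$ to signed measures as we did
for $K$. Since $0\le e^{-t}-(1-t/p)^p\le t^2e^{-t}/p$ for $0\le t\le p$, for
large $p$ we have
\begin{equation}
\label{kernel}
|\kappa-K|\le1/p\ \textrm{ if }d\le4p/5,\qquad
|\kappa|\le K+2^{-p}\ \textrm{ if }d\le3p/4 .
\end{equation}
The bound $\sum_{i\le m}\binom Ni\le(eN/m)^m$ gives
\begin{equation}
\label{count}
\#\{S:|S|\le s\}\le e^{sM}\qquad\textrm{for }3\le s\le p .
\end{equation}
Since $\EE e^{2M\langle f,\psi\rangle}=e^{M\kappa(\psi,\psi)}$, we have
\begin{equation}
\label{tail}
\PP\big(2\langle f,\psi\rangle-\kappa(\psi,\psi)\ge s\big)\le e^{-Ms}.
\end{equation}
Finally, let $G$ be a continuous piecewise affine function of $f$, all of whose
pieces $\langle f,\psi\rangle+c$ have $\kappa(\psi,\psi)\le\sigma^2$. Gaussian
concentration for Lipschitz functions \cite[Theorem~5.6]{BLM} gives
\begin{equation}
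\label{conc}
\PP\big(\pm(G-\EE G)\ge s\big)\le e^{-Ms^2/\sigma^2}\qquad\textrm{for }s\ge0 .
\end{equation}

\medskip\noindent
Proof of Lemma~\ref{t:deep}.
By a union bound, $\PP(\max|H|>E_*N)=O(N^{-1/2})$. Let $E^2=2\ln2-1/p$, so that
$E\ge E_*-1/(2p)$, and let $Z$ count the states with $H\le-EN$. The expected
number of ordered pairs of such states with overlap $q$ is at most
$N^{O(1)}(\EE Z)^2e^{N\Theta(q)}$, where
\[
\Theta(q)=s(t)-\ln2+\frac{E^2|q|^p}{1+|q|^p},\qquad t=\frac{1-|q|}2,
\]
and $s$ is the binary entropy function.

If $|q|\le0.9$, then $\Theta(q)\le-q^2/2+2|q|^p$. If $|q|>0.9$, then
$\Theta(q)\le s(t)-\frac12\tanh(pt)-1/(2p)$. In the latter case
$s(t)-\frac12\tanh(pt)$ is negative for $t\ge1/p$, and it is at most
$s(t)-pt/3\le e^{-p/3}$ for $t\le1/p$. Hence $\Theta(q)\le-q^2/(4p)$ for all $q$.

By the Paley--Zygmund and Markov inequalities, with probability at least
$N^{-O(1)}$ we have $Z\ge\EE Z/2$ and only a fraction $o(1)$ of the ordered
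pairs have $|q|>1/40$. On this event nine of the states have all their mutual
overlaps in $[-1/40,1/40]$. The lemma follows from (\ref{conc}), applied to the
maximum of $\min_if(\sigma_i)$ over all nine-tuples with such overlaps.
\qed

\subsection{Absence of long paths}

Proof of Theorem~\ref{t:nopath}.
Fix $1<v<u'<u$ and put $\eta=u-u'$. Choose $L,R\ge2$ such that
\begin{equation}
\label{LR}
4v\sqrt L\,e^{-2R}\le\eta\qquad\textrm{and}\qquad v^2L\ge L+R+7 .
\end{equation}
This is possible with $R=\ln L$ and $L$ large. Let $A$ and $\Psi$ be given by
Theorem~\ref{t:test} for $u',v,L$. Put $\lambda=E/E_p$ and
\[
k:=\lceil\lambda_*^2-\lambda^2+\ln p\rceil+2=O(p/\ln p).
\]
For $l\ge1$ let $2^{j(l)}$ be the largest power of two dividing $l$, and set
$B_l:=\{l-2^{j(l)}+1,\dots,l\}$ and $r_l:=R+j(l)$. Set also $B_0:=\{0\}$ and
$r_0:=\ln p$. Since $\sum_{1\le i<l}j(i)\le l$, we have
\begin{equation}
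\label{Dl}
D_l:=\sum_{i<l}(r_i+L+2)\le\ln p+l(L+R+3).
\end{equation}
It is enough to exclude a path $x_0,\dots,x_T$ on which $f\ge u$, with
$f(x_0)\ge\lambda$ and $d(x_0,x_T)>D_k$. Suppose that there is one.

\smallskip\noindent
Step 1: a test with a large gain. We construct times $t_l$, faces
$F_l\ni x_{t_l}$ lying within distance $D_l$ of $x_0$, and measures $\psi_l$,
for $l=0,\dots,k$. We start from $t_0=0$, $F_0=\{x_0\}$ and
$\psi_0=\lambda\delta_{x_0}$, so that $\cG(f,\psi_0)\ge\lambda^2$.

Given these objects up to an index $l<k$, let $t_{l+1}-1\ge t_l$ be the last
time at which the path is within distance $r_l$ of $\bigcup_{i\in B_l}F_i$.
This time is less than $T$, and $d(x_0,x_{t_{l+1}})\le D_l+r_l+1$. Consequently
$d(x_{t_{l+1}},x_T)\ge L$.

The set $\{1,\dots,l\}$ is a disjoint union of blocks $B_i$, $i\le l$, with
distinct values of $j(i)$. From time $t_{l+1}$ on, the path stays at distance
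more than $r_i$ from the faces indexed by $B_i$. So item~1 of
Theorem~\ref{t:test} and (\ref{LR}) give, for $t\ge t_{l+1}$,
\[
\sum_{i\le l}|K\psi_i(x_t)|
\le\lambda p^{-2}+v\sqrt L\sum_{j\ge0}2^je^{-2R-2j}\le\eta .
\]
Thus $w=f-\sum_{i\le l}K\psi_i$ is at least $u'$ on the rest of the path.
Item~2 of Theorem~\ref{t:test} provides $F_{l+1}\ni x_{t_{l+1}}$, with
$|F_{l+1}|\le L+1$, and $\psi_{l+1}\in\Psi(F_{l+1})$ with
$\cG(w,\psi_{l+1})\ge v^2L-1$. This completes the construction.

Let $\psi=\sum_{l\le k}\psi_l$. By (\ref{add}),
$\cG(f,\psi)\ge\lambda^2+k(v^2L-1)$. The support of $\psi$ has diameter at most
$2D_k\le4p/5$. By (\ref{kernel}), $K(\psi,\psi)$ and $\kappa(\psi,\psi)$ differ
by at most $(\lambda+kA)^2/p\le1+k$. Therefore
\begin{equation}
\label{biggain}
2\langle f,\psi\rangle-\kappa(\psi,\psi)\ge\lambda^2+k(v^2L-2)-1 .
\end{equation}

\smallskip\noindent
Step 2: counting the tests. There are $e^{M\lambda_*^2}$ choices of $x_0$. To
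specify $F_{l+1}$ and $\psi_{l+1}$ we give a point of an earlier face, a set of
length at most $r_l+1$ whose flip leads from that point to $x_{t_{l+1}}$, the
free coordinates of $F_{l+1}$, and an element of $\Psi(F_{l+1})$. By
(\ref{count}) the two sets can be chosen in at most $e^{M(r_l+L+2)}$ ways. The
number of the other choices is at most
\[
k\,2^{(L+1)N/p}\big(3\cdot2^{(L+1)N/p}\big)^{\lceil A^2\rceil}\le e^M .
\]
So $\psi$ belongs to a deterministic set of at most $e^{M(\lambda_*^2+D_k+k)}$
measures. By (\ref{tail}), (\ref{Dl}) and (\ref{LR}), the probability that one
of them satisfies (\ref{biggain}) is at most
\[
\exp\big\{M\big[\lambda_*^2-\lambda^2+\ln p+1-k(v^2L-L-R-6)\big]\big\}\le e^{-M}.
\]
Since distance $D_k$ corresponds to $D_kN/p$ spins, the theorem follows.
\qed

\subsection{Construction of paths}

Call $x,y$ a \emph{generic pair} if $p/4\le d(x,y)\le3p/4$, that is, if
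$|q(x,y)|\le1/2$. A path from $x$ to $y$ is \emph{monotone} if it flips no spin
twice. For $\ell>0$ let
\[
W_\ell(x,y):=\max_{\omega}\ \min\{f(z):z\in\omega,\ d(z,x)\ge2\ell,\ d(z,y)\ge2\ell\},
\]
where $\omega$ ranges over the monotone paths from $x$ to $y$. The next lemma
combines a second moment estimate for monotone paths, in the spirit of
\cite{FP}, with the concentration argument of \cite{F}.

\begin{lemma}
\label{t:mono}
For any $u\in(0,1)$ there is $\ell\ge12$ such that, for large $p$ and then large
$N$, every generic pair satisfies $\EE W_\ell(x,y)\ge u$.
\end{lemma}

\noindent
Proof of Lemma~\ref{t:mono}.
Fix $v\in(u,1)$ and a large $\ell$. Let $T=d(x,y)$, and write $\omega_t$ for the
point of a monotone path $\omega$ at distance $t$ from $x$. All times are
multiples of $\eps$. Put
\[
\mu_\omega:=v\eps\sum_{\ell\le t\le T-\ell}\delta_{\omega_t},\qquad
\bar f(t):=\kappa(\mu_\omega,\delta_{\omega_t}),\qquad
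Q:=\kappa(\mu_\omega,\mu_\omega).
\]
Neither $\bar f$ nor $Q$ depends on $\omega$. Let $\mathcal E_\omega$ be the
event that $|f(\omega_t)-\bar f(t)|\le N^{-1/4}$ for all $t$. Since
$\int_{-\ell}^\ell e^{-2|s|}ds=1-e^{-2\ell}$ and $\kappa\ge-2^{-p}$ on $\omega$,
this event implies $W_\ell(x,y)\ge v-2e^{-2\ell}$.

Under the law with density $\exp\{2M\langle f,\mu_\omega\rangle-MQ\}$, the
variable $f(\omega_t)$ has mean $\bar f(t)$ and $\mathcal E_\omega$ has
probability tending to one. Hence $\PP(\mathcal E_\omega)=e^{-MQ+o(N)}$.

Consider two monotone paths $\omega,\omega'$ and put
$D(t)=d(\omega_t,\omega'_t)$. Set $t_0=0$, and let $t_{i+1}$ be the first time
$t\in[t_i+\ell,T-\ell]$ such that
\[
D(t)\le4\ln\min\{t-t_i,\,T-t\}.
\]
This produces \emph{contact times} $t_1,\dots,t_j$, with $0\le j\le p$. Split
$\mu_{\omega'}=\mu'+\mu''$, where $\mu'$ is the part carried by the times in
$\bigcup_{i=1}^j[t_i,t_i+\ell)$. Applying (\ref{tail}) to $\mu_\omega+\mu''$ we get
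\begin{equation}
\label{pair}
\PP(\mathcal E_\omega\cap\mathcal E_{\omega'})\le
\exp\big\{-M\big[2Q-\kappa(\mu',\mu')-2\kappa(\mu_\omega,\mu'')\big]+o(N)\big\}.
\end{equation}

By (\ref{kernel}), $\kappa(\mu',\mu')\le j(v^2\ell+1)$. Let $t$ be a time
carrying $\mu''$, and let $t_i$ be the last of $t_0,\dots,t_j$ before it. Then
$s:=\min\{t-t_i,T-t\}\ge\ell$ and $D(t)>4\ln s$. For every $t'$ the distance
$d(\omega'_t,\omega_{t'})$ is at least $|t-t'|$ and at least $D(t)-|t-t'|$, hence
at least $D(t)/2$. So $K(\omega'_t,\omega_{t'})\le e^{-|t-t'|}s^{-2}$. Summing
over $t'$ and $t$ gives
$2\kappa(\mu_\omega,\mu'')\le12(j+2)/\ell+2p^22^{-p}$. Altogether,
\begin{equation}
\label{overlap}
\kappa(\mu',\mu')+2\kappa(\mu_\omega,\mu'')\le j(v^2\ell+2)+25/\ell .
\end{equation}

Now fix $\omega$ and the contact times, and choose $\omega'$ uniformly. Let
$g_i=t_i-t_{i-1}\ge\ell$ for $i=1,\dots,j+1$, where $t_{j+1}=T$, and let
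$g_{i^*}$ be a largest gap. By (\ref{count}) there are at most $e^{M\tau_i}$
possible values of $\omega'_{t_i}$, where $\tau_i=4\ln\min\{g_i,T-t_i\}$. Since
$T-t_{i^*}\le\prod_{i>i^*}g_i$, we have
$\sum_{i\le j}\tau_i\le8\sum_{i\ne i^*}\ln g_i$. By Stirling's formula, $\omega'$
takes prescribed values at the contact times with probability at most
$\exp\{-\eps^{-1}\sum_ig_i\ln(T/g_i)+o(N)\}$. Thus the given contact times occur
with probability at most
\[
\exp\Big\{-M\sum_{i\neq i^*}\zeta(g_i)+o(N)\Big\},\qquad
\zeta(g):=\frac{g\ln(T/g)}{\ln p}-8\ln g .
\]

The sum has $j$ terms, each with $\ell\le g_i\le T/2$. On this range
$\zeta\ge v^2\ell+2$. Indeed, fix $b\in(v^2,1)$. For $g\le\ln^3p$ we have
$\zeta(g)\ge bg-8\ln g$, which suffices if $\ell$ is large. For $g>\ln^3p$ we have
$\zeta(g)\ge(\ln2)\ln^2p-8\ln p$.

The number of possible sets of contact times is polynomial in $N$. Hence, by
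(\ref{pair}) and (\ref{overlap}), the number $Z$ of paths for which
$\mathcal E_\omega$ occurs satisfies
$\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge e^{-26M/\ell}$. Comparing with (\ref{conc}) we
obtain $\EE W_\ell(x,y)\ge v-2e^{-2\ell}-\sqrt{26/\ell}$, which exceeds $u$ for
large $\ell$.
\qed

The endpoints in Theorem~\ref{t:path} depend on the disorder. To treat all of
them at once we average over many nearly independent families of routes. This
way of improving concentration is modeled on Subag's use of nearly orthogonal
replicas \cite{S}.

\medskip\noindent
Proof of Theorem~\ref{t:path}.
Choose $\eta>0$ with $u+2\eta<1$, and let $\ell$ be given by
Lemma~\ref{t:mono} for $u+2\eta$. Put $B=\sqrt{2\ell}+2$, and let $r$ be the
largest multiple of $\eps$ such that
\begin{equation}
\label{r}
\lambda_*e^{-2(r+2\ell)}\ge2B .
\end{equation}
Then $0<r\le\ln p$ and $e^{-4r}=O(\lambda_*^{-2})$.

\smallskip\noindent
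Step 1: routes. Fix a generic pair $x,y$ and let $k=\lfloor p/(4\ln p)\rfloor$.
Choose disjoint sets $I_1,\dots,I_k$ of length $r$ on which $x$ and $y$ agree.
A \emph{route of type $l$} goes from $x$ to $x^{I_l}$ along a fixed monotone
path, then to $y^{I_l}$ along an arbitrary monotone path, and then to $y$ along
a fixed monotone path. It has at most $2N$ steps. A point of a route is
\emph{terminal} if its distance from $\{x,y\}$ is less than $r+2\ell$. Define
\[
\nu_z:=\delta_z-K(z,x)\delta_x-K(z,y)\delta_y,\qquad
Y_l:=\max_{\omega}\,\min_{z\in\omega}
\big[\langle f,\nu_z\rangle+B\,\mathbf 1_{\{z\textrm{ terminal}\}}\big],
\]
where $\omega$ ranges over the routes of type $l$. Put $Y:=k^{-1}\sum_lY_l$.

The routes of type $l$ contain at most $2N+2e^{2\ell M}$ terminal points in all.
With probability tending to one, $f+B\ge1$ at each of them. Moreover $f(x)$ and
$f(y)$ tend to zero in probability. By Lemma~\ref{t:mono} for the pair
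$x^{I_l},y^{I_l}$ and by (\ref{conc}), it follows that $\EE Y\ge u+\eta$ for
large $N$, uniformly in $x,y$.

\smallskip\noindent
Step 2: variance. All distances between points of routes are at most $4p/5$.
Also $\|\nu_z\|_1\le3$ and $K(x,y)\le e^{-p/2}$. By (\ref{kernel}), both
$|\kappa(\nu_z,\delta_x)|$ and $|\kappa(\nu_z,\delta_y)|$ are at most $4/p$, and
\[
\kappa(\nu_z,\nu_{z'})\le K(z,z')-K(z,x)K(z',x)-K(z,y)K(z',y)+10/p .
\]
Let $z,z'$ lie on routes of different types. If one of them is in the first
part of its route, then $K(z,z')=K(z,x)K(z',x)$. If one of them is in the last
part, the same holds with $y$ in place of $x$. Otherwise $K(z,z')\le e^{-4r}$.

Each affine piece of $Y$ has linear part $\nu=k^{-1}\sum_l\nu_{z_l}$, with $z_l$
on a route of type $l$. Therefore
\[
\kappa(\nu,\nu)\le2/k+e^{-4r}+10/p\le C_1\lambda_*^{-2},
\]
where $C_1$ depends only on $\ell$.

\smallskip\noindent
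Step 3: union bound. Fix $b>0$, let $0\le\lambda\le\lambda_*$, and put
$t=b\lambda_*^2/C_1$. By Step~2, the function $G=\lambda f(x)+\lambda f(y)-tY$
satisfies (\ref{conc}) with $\sigma^2=2\lambda^2+tb+o_p(1)\lambda_*^2$. On the event
\begin{equation}
\label{bad}
\lambda f(x)\ge\lambda^2,\qquad\lambda f(y)\ge\lambda^2,\qquad Y\le\EE Y-b
\end{equation}
we have $G-\EE G\ge s:=2\lambda^2+tb$. Since $s^2/\sigma^2\ge2s-\sigma^2$, this
event has probability at most
\[
\exp\big\{-M\big[2\lambda^2+(b^2/C_1-o_p(1))\lambda_*^2\big]\big\}.
\]
There are at most $e^{2M\lambda_*^2}$ pairs. Put
$\Delta=\min\{1/2,\eta^2/(8C_1)\}$. With high probability no generic pair
satisfies (\ref{bad}) with $(\lambda,b)=((1-\Delta)\lambda_*,\eta)$, and none
satisfies it with $(\lambda,b)=(0,\sqrt{3C_1})$.

\smallskip\noindent
Step 4: conclusion. Recall that
$f(z)=\langle f,\nu_z\rangle+K(z,x)f(x)+K(z,y)f(y)$. If a generic pair has
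$f(x),f(y)\ge(1-\Delta)\lambda_*$, then $Y_l\ge u$ for some $l$. By (\ref{r}) we
have $f\ge u$ along the corresponding route.

For an arbitrary generic pair, $Y_l\ge-\sqrt{3C_1}$ for some $l$. Since
$K(z,x)+K(z,y)\le1+e^{-p/4}$, and $|f|\le\lambda_*$ by Lemma~\ref{t:deep}, along
the corresponding route we have
\[
f\ge\min\{0,f(x),f(y)\}-\sqrt{3C_1}-B-1 .
\]

Finally, let $x,y$ be any two states. The overlap matrix of the states
$\sigma_1,\dots,\sigma_9$ of Lemma~\ref{t:deep} has norm at most $6/5$. So
$\sum_iq(x,\sigma_i)^2\le6/5$, and at most four indices have
$|q(x,\sigma_i)|>1/2$. The same is true for $y$. Hence both $x,\sigma_i$ and
$\sigma_i,y$ are generic pairs for some $i$. Joining the two routes proves both
items.
\qed

\subsection{Relaxation height and relaxation time}

Proof of Theorem~\ref{t:height}.
By Theorem~\ref{t:nopath}, the states $\sigma_1,\dots,\sigma_9$ lie in different
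components of $\{H\le-(1+\eta)E_pN\}$. Almost surely $H(x)\neq H(y)$ whenever
$y\ne\pm x$, so there are at most two ground states. Hence
$\Phi(\sigma_i,\Xs)>-(1+\eta)E_pN$ for some $i$, and (\ref{relax}) gives
$\Gm/N\ge E_*-1/p-(1+\eta)E_p$. Since $1/p=o_p(1)E_p$ and $\eta$ is arbitrary,
this is the lower bound.

For the upper bound apply Theorem~\ref{t:path}, with $u=1-\eta$, to a state $x$
and a ground state. If $H(x)\le-(1-\Delta)E_*N$, then
$\Phi(x,\Xs)-H(x)\le(E_*-uE_p)N$. Otherwise
$\Phi(x,\Xs)-H(x)\le((1-\Delta)E_*+CE_p)N$, which is smaller for large $p$. We
conclude by (\ref{relax}).
\qed

\noindent
Proof of Theorem~\ref{t:gap}.
Let $\pi=e^{-\beta H}/Z$ be the Gibbs measure. An edge $\{x,y\}$ has conductance
$c_{xy}=N^{-1}\min\{\pi(x),\pi(y)\}$, and $\trel$ is the best constant in the
inequality
\[
\mathrm{Var}_\pi(\phi)\le\trel\sum_{\{x,y\}}c_{xy}(\phi(x)-\phi(y))^2 .
\]

Lower bound. Let $u=1+\eta/2$. One of the states $\sigma_i$ has a component
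$\mathcal C$ in $\{H\le-uE_pN\}$ with $\pi(\mathcal C)\le1/2$. By
Theorem~\ref{t:nopath} with $E=E_*-1/p$ and by (\ref{count}), we have
$\ln\#\mathcal C=O(N\ln^2p/p)$. The edges leaving $\mathcal C$ have total
conductance at most $\#\mathcal C\,e^{\beta uE_pN}/Z$, while
$\pi(\mathcal C)\ge e^{\beta(E_*-1/p)N}/Z$. Testing with
$\phi=\mathbf 1_{\mathcal C}$ gives the lower bound, because
$\ln^2p/p=o_p(1)E_p$.

Upper bound. Let $u=1-\eta$, and call $x$ \emph{deep} if
$H(x)\le-(1-\Delta)E_*N$. For each pair $x,y$ take the path of
Theorem~\ref{t:path}, using item~1 when both states are deep. Erase its loops
and let $\Phi_{xy}$ be its height. The Cauchy--Schwarz inequality along these
paths gives
\begin{equation}
\label{poinc}
\trel\le2N^2\,Z^{-1}\sum_{x,y}e^{\beta[\Phi_{xy}-H(x)-H(y)]} .
\end{equation}
By Markov's inequality, $\sum_xe^{-E_*H(x)}\le Ne^{E_*^2N}$ with high
probability. Since $\beta>E_*$ and $-H\le E_*N$, it follows that
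\[
Z\le Ne^{\beta E_*N}\qquad\textrm{and}\qquad
\sum_{x\textrm{ not deep}}e^{-\beta H(x)}\le Ne^{[\beta E_*-(\beta-E_*)\Delta E_*]N}.
\]
The pairs of deep states contribute at most
$2N^2Ze^{-\beta uE_pN}\le2N^3e^{\beta(E_*-uE_p)N}$ to (\ref{poinc}).

For the other pairs we may assume, at the price of a factor two, that
$H(x)\ge H(y)$. Then $x$ is not deep and
$\Phi_{xy}-H(x)\le[-H(x)]_++CE_pN$. Summing first over $y$, we see that these
pairs contribute at most
\[
4N^2e^{\beta CE_pN}\big(2^N+Ne^{[\beta E_*-(\beta-E_*)\Delta E_*]N}\big).
\]
Since $\beta E_*>2\ln2$ and $E_p\to0$, this is negligible in comparison for
large $p$. As $\eta$ is arbitrary, the upper bound follows.
\qed

\begin{thebibliography}{99}

\bibitem{BJ} G.\ Ben Arous, A.\ Jagannath, Spectral gap estimates in mean field
spin glasses. \emph{Comm.\ Math.\ Phys.} \textbf{361}, 1--52 (2018).

\bibitem{BS} D.\ Bienstock, P.\ Seymour, Monotonicity in graph searching.
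\emph{J.\ Algorithms} \textbf{12}, 239--245 (1991).

\bibitem{Bou} J.-P.\ Bouchaud, Weak ergodicity breaking and aging in disordered
systems. \emph{J.\ Phys.\ I France} \textbf{2}, 1705--1713 (1992).

\bibitem{BLM} S.\ Boucheron, G.\ Lugosi, P.\ Massart, \emph{Concentration
Inequalities}. Oxford University Press (2013).

\bibitem{BH} G.\ Bresler, B.\ Huang, The algorithmic phase transition of random
$k$-SAT for low degree polynomials. arXiv:2106.02129.

\bibitem{CN} E.N.M.\ Cirillo, F.R.\ Nardi, Relaxation height in energy
landscapes: an application to multiple metastable states.
\emph{J.\ Stat.\ Phys.} \textbf{150}, 1080--1114 (2013).

\bibitem{D} B.\ Derrida, Random-energy model: an exactly solvable model of
disordered systems. \emph{Phys.\ Rev.\ B} \textbf{24}, 2613--2626 (1981).

\bibitem{EA} A.\ El Alaoui, Near-optimal shattering in the Ising pure $p$-spin
and rarity of solutions returned by stable algorithms.
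\emph{Stochastic Process.\ Appl.} \textbf{192}, 104792 (2026).

\bibitem{FLPR} U.\ Ferrari, L.\ Leuzzi, G.\ Parisi, T.\ Rizzo, Two-step
relaxation next to dynamic arrest in mean-field glasses: spherical and Ising
$p$-spin model. \emph{Phys.\ Rev.\ B} \textbf{86}, 014204 (2012).

\bibitem{FP} J.A.\ Fill, R.\ Pemantle, Percolation, first-passage percolation and
covering times for Richardson's model on the $n$-cube.
\emph{Ann.\ Appl.\ Probab.} \textbf{3}, 593--629 (1993).

\bibitem{FIKP} L.R.G.\ Fontes, M.\ Isopi, Y.\ Kohayakawa, P.\ Picco, The spectral
gap of the REM under Metropolis dynamics.
\emph{Ann.\ Appl.\ Probab.} \textbf{8}, 917--943 (1998).

\bibitem{F} A.M.\ Frieze, On the independence number of random graphs.
\emph{Discrete Math.} \textbf{81}, 171--175 (1990).

\bibitem{GJK} D.\ Gamarnik, A.\ Jagannath, E.C.\ K{\i}z{\i}lda\u{g}, Shattering
in the Ising $p$-spin glass model.
\emph{Probab.\ Theory Related Fields} \textbf{193}, 89--141 (2025).

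\bibitem{HS} B.\ Huang, M.\ Sellke, Tight Lipschitz hardness for optimizing mean
field spin glasses. arXiv:2110.07847.

\bibitem{KW} A.\ Kouraich, S.\ Warzel, Lower bound on the mixing time of
$p$-spin glasses. arXiv:2605.14681.

\bibitem{MNOS} F.\ Manzo, F.R.\ Nardi, E.\ Olivieri, E.\ Scoppola, On the
essential features of metastability: tunnelling time and critical
configurations. \emph{J.\ Stat.\ Phys.} \textbf{115}, 591--642 (2004).

\bibitem{P} G.\ Pisier, Remarques sur un r\'esultat non publi\'e de B.\ Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.

\bibitem{RBC} V.\ Ros, G.\ Biroli, C.\ Cammarota, Complexity of energy barriers
in mean-field glassy systems. \emph{EPL} \textbf{126}, 20003 (2019).

\bibitem{S} E.\ Subag, Free energy landscapes in spherical spin glasses.
arXiv:1804.10576.

\bibitem{T} M.\ Talagrand, Rigorous low-temperature results for the mean field
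$p$-spins interaction model.
\emph{Probab.\ Theory Related Fields} \textbf{117}, 303--360 (2000).

\bibitem{W} A.S.\ Wein, Optimal low-degree hardness of maximum independent set.
arXiv:2010.06563.

\end{thebibliography}
\end{document}
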